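\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,24cm},centering]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hg}{\hat{\gamma}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\begin{center}
{\Large\textbf{Hidden Symmetries and Fermions for All Real Forms}}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
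\end{center}

\vspace{3mm}\hrule
\begin{abstract}
We solve two problems for the gravitational theories that reduce to a coset model $G/K(G)$ in three dimensions, with $G$ simple, split or not. The first is to find all spin-$1/2$ fields compatible with $G$. The irreducible multiplets correspond to the level-one modules of the affine algebra twisted by the Cartan involution. Each of them lifts, with explicit Pauli couplings, to every dimension in which the bosons exist. The first excited level of the same module gives a consistent spin-$3/2$ system with at least as many fermions as bosons, and equality singles out the supergravities. The second problem is the extension to the overextended algebra $G^{++}$. We classify the finite-dimensional spin-$1/2$ representations of $K(G^{++})$ and attach to each irreducible one an irreducible spin-$3/2$ representation. These include the fermion content of the magic supergravities, and of half-maximal supergravity with any number of vector multiplets.
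\end{abstract}
\hrule

\section{Introduction}

Many theories of gravity coupled to scalars and $p$-forms become, on reduction to three dimensions, a sigma model on a symmetric space $G/K(G)$. The theories with this property are known for the split groups \cite{CJLP} and for the other real forms \cite{BMG,Keur}. The group $G$ has been conjectured to be part of a Kac-Moody symmetry $G^{++}$ \cite{DHN,HJ}. If fermions are to respect these symmetries, they must form representations of the compact subalgebras $K(G)$ and $K(G^{++})$.

De Buyl, Henneaux and Paulot \cite{dBHP} showed, group by group, that Dirac fields can be coupled in this way when $G$ is split. They also found compatibility with $K(E_{10})$ at low levels. Among the non-split forms they checked $SU(2,1)$. They left open the other real forms, the inclusion of spin $3/2$, and whether the multiplets they used for $C_n$ and $F_4$ could be made smaller. A topological condition for the existence of fermions had been examined in \cite{KeurTop}.

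Much has since been learned on the Kac-Moody side. The spin-$1/2$ and spin-$3/2$ representations of $K(E_{10})$ were established in \cite{DKN,dBHP2}. Generalized spin-$1/2$ representations exist for all split symmetrizable algebras \cite{HKL}. Representations of spin $3/2$ up to $7/2$ are known for split simply laced algebras \cite{DH,KN,LK}, and higher spins have been treated for the individual algebras $AE_3$, $G_2^{++}$ and $BE_{10}$ \cite{KNV,DS}. All these constructions concern split forms, whereas most supergravities with symmetric scalar manifolds have a non-split $G$. To our knowledge there is no classification of the admissible Dirac fields, and no spin-$3/2$ construction valid for a general $G$.

We provide both, for every real form that comes from four or more dimensions. The starting point is that a representation $V$ of $K(G)$ oxidizes to spin-$1/2$ fields if and only if the compact generator of the Ehlers $SL(2,\RR)$ has eigenvalues $\pm i/2$ on it. This turns out to be the condition for $V$ to be the ground state space of a level-one module of a twisted affine algebra. The complete list of multiplets follows. In particular, one Weyl spinor is enough for $C_n$ and for $F_4$, where \cite{dBHP} used $2^{n-2}$ and $2$ Dirac spinors.

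The first excited level $W$ of the module carries further information. It comes with matrices $\Gamma(X):V\to W$, labelled by the tangent vectors of $G/K(G)$, which obey
\be
\Gamma(X)^\dagger\Gamma(Y)=(X,Y)+2\rho([X,Y]),\label{intro}
\ee
where $\rho$ is the action on $V$. This is the identity needed for a local fermionic symmetry at lowest order in the fermions, and it holds whether or not the bosonic theory has a supersymmetric extension. It accounts for the observation of \cite{dBHP} that hidden symmetries reproduce structures familiar from supersymmetry while being more general. The same identity yields a spin-$3/2$ representation of $K(G^{++})$ for every $G$ and $V$.

Several of our tools are borrowed. The study of twisted modules through their ground states is standard in conformal field theory \cite{DLM}. The expansion of the compact affine algebra around $t=\pm1$ comes from \cite{NS,KKLN}, and the matrices $\frac12-\alpha\alpha^T$ of section \ref{s32} come from \cite{DH,KN}. Fermionic gauge invariance without supersymmetry was found for particular theories in \cite{LPW}, under the name of pseudo-supersymmetry. Our multiplets overlap with the small $K$-types classified in \cite{OS}, but neither class contains the other.

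Section \ref{conv} fixes the notation. The Pauli couplings are constructed in section \ref{red} and the multiplets are classified in section \ref{class}. Section \ref{susy} deals with spin $3/2$ in three dimensions and with supersymmetry, and section \ref{over} with $G^{++}$. Two appendices contain a presentation of $K(G^{++})$ and a counting argument.

\section{Conventions}\label{conv}

\subsection{Real forms and Ehlers subalgebra}

Let $\fg$ be a non-compact real Lie algebra with simple complexification. We write $\tau$ for the Cartan involution, $\fg=\fk\oplus\fp$ for the Cartan decomposition, and $k_x=x+\tau x$. The invariant form $(\cdot,\cdot)$ is positive on $\fp$ and gives squared length $2$ to the long roots.

The coset model oxidizes to four dimensions precisely when $\fg$ contains an $sl(2,\RR)$ triple $(e,h,f)$ with $e$ a long root vector \cite{BMG,Keur}. We assume this throughout, and take $\tau e=-f$. The excluded forms are $so(n,1)$ with $n\geq3$, $su^*(2n)$, $sp(p,q)$, $E_{6(-26)}$ and $F_{4(-20)}$. The eigenvalues of $\ad h$ give a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ with $\fg_2=\RR e$. We set
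\be
\kappa=e-f,\qquad s=e+f,\qquad [h,s]=2\kappa,\quad[\kappa,h]=-2s,\quad[\kappa,s]=2h .
\ee
On $\fg_1$, the map $\cI x=[e,\tau x]$ satisfies
\be
\cI^2=-1,\qquad k_{\cI x}=[\kappa,k_x].\label{I}
\ee
Both relations follow from $[e,x]=0$ and $[h,x]=x$.

\subsection{The helicity generator}\label{hel}

The elements $H=-i\kappa$, $E=\frac12(h+is)$ and $F=\frac12(h-is)$ form a triple conjugate to $(h,e,f)$ over $\CC$. Here $E,F\in\fp_\CC$ and $(E,F)=1$. Choose a Cartan subalgebra of $\fk_\CC$ containing $H$, and positive roots for which $H$ is dominant. The vector $E$ spans the top eigenspace of $\ad H$, so it is a highest weight vector of $\fp_\CC$.

Recall that $[\fp,\fp]=\fk$. Either $\fp_\CC$ is irreducible and $\fk$ is semisimple, or $\fp_\CC$ is the sum of two conjugate irreducible pieces and $\fk$ has a one-dimensional centre (the Hermitian case). In the latter case the second highest weight vector is $K(G)$-conjugate to $F$. Thus each highest weight $\beta$ of $\fp_\CC$ has a coroot $H_\beta$ conjugate to $\pm H$, and $E$, $F$ generate $\fp_\CC$ under $\fk$.

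Moreover, $\kappa$ generates $\fk$ as an ideal. Indeed, the orthogonal complement of the ideal it generates commutes with $\kappa$. An element $Z$ of this complement acts on $E$ and $F$ by $\pm(Z,H)=0$. The complement therefore annihilates $\fp$, and vanishes.

We call \emph{Dirac multiplet} a finite-dimensional complex representation $(V,\rho)$ of $\fk$ such that
\be
J\equiv2\rho(\kappa)\quad\text{obeys}\quad J^2=-1 .\label{dirac}
\ee
Such a representation is automatically unitary. If $\fk$ has a centre, $\kappa$ has a non-zero component along it. That component is diagonalizable with imaginary eigenvalues, because $\kappa$ and its component in $[\fk,\fk]$ commute and have this property.

\subsection{$K(G)$-connection and spinors}

For a coset representative $\cV$ in the Iwasawa gauge we write $\cG=d\cV\,\cV^{-1}=\cP+\cQ$, with $\cP\in\fp$ and $\cQ\in\fk$. The Lagrangian is $R-(\cP_\mu,\cP^\mu)$, with the normalization fixed by the higher-dimensional Einstein term. The covariant derivative is $D_\mu=\nabla_\mu-\cQ_\mu$. The identity $d\cG=\cG\wedge\cG$ gives
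\be
D_{[\mu}\cP_{\nu]}=0,\qquad [D_\mu,D_\nu]=[\nabla_\mu,\nabla_\nu]-[\cP_\mu,\cP_\nu].\label{MC}
\ee

The signature is mostly plus. The spin connection is defined by $de^A+\omega^A{}_B\wedge e^B=0$, and $\nabla=d+\frac14\omega_{AB}\gamma^{AB}$. The map $c$ sends $e^{A_1}\wedge\dots\wedge e^{A_n}$ to $\gamma^{A_1\dots A_n}$. The indices $a,b=0,1,2$ refer to the non-compact directions, and $\star$ is the Hodge star in these directions, with $\xi\wedge\star\xi'=\langle\xi,\xi'\rangle\,e^0\wedge e^1\wedge e^2$. With $\hg=\gamma^{012}$ one has $\hg^2=1$, and $c(\star\xi)=c(\xi)\hg$ for a one-form $\xi$.

\section{Dimensional reduction of the Dirac equation}\label{red}

\subsection{Bosonic sector}

We take the bosonic theories as they are described in \cite{BMG,CJLP,Keur}. An oxidation to $D=d+2\geq4$ dimensions corresponds to a $\tau$-stable subalgebra $sl(d,\RR)$ of long roots, under which
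\be
\fg=sl(d,\RR)\oplus\fu\oplus\bigoplus_{p=1}^{d-1}\Lambda^p\RR^d\otimes U_p .
\ee
The fields are the metric, scalars in the coset of $\fu$, and $U_p$-valued $(p+1)$-form field strengths $F^{(p)}$ dressed by the scalars. Each form is listed together with its dual, so $F^{(p)}$ and $F^{(d-p)}$ are related by Hodge duality.

Let $i,j=3,\dots,D-1$ label the torus, and let $v_3,\dots,v_{D-1},v_D$ be a basis of $\RR^d$, with matrix units $E_{mn}$. The Ehlers generator is $e=E_{3D}$. In an orthonormal frame, write $de^i=N^i{}_j\wedge e^j-\star\omega^i$. The three-dimensional fields are then given by
\be
\cG=-N^T+(\mathrm{tr}N)E_{DD}+\omega^iE_{iD}+\cG^{\fu}+\cG^F,\qquad
\cG^F_a=\sum_p\frac1{p!}\,v_{i_1}\wedge\dots\wedge v_{i_p}\otimes F^{(p)}_{a\,i_1\dots i_p}.\label{dict}
\ee
We call the components of $F^{(p)}$ with one non-compact index electric, and those with two magnetic. The others vanish in a toroidal reduction. Duality expresses the magnetic components through the electric ones, covariantly under $SO(d-1)$.

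We need the duality relation only for the vector fields of the four-dimensional theory in the directions $0,1,2,3$. Denote by $e^L$ and $v_L$ the products of $p-1$ internal $e$'s or $v$'s with indices different from $3$. A term $F_L\wedge e^L$ of $F^{(p)}$, with $F_L$ a four-dimensional two-form, is identified with the $\fg_1$-valued two-form $v_3\wedge v_L\otimes F_L$. If $z$ is the corresponding $\fg_1$-component of $\cG^F$, four-dimensional self-duality states that this two-form is
\be
z\wedge e^3-\star\,\cI z .\label{self}
\ee
The sign in (\ref{self}) will matter, so let us check it. Since $de^3$ contains $-\star\omega^3$, the Bianchi identity for (\ref{self}) gives $d\star z+\cI z\wedge\star\omega^3+\dots=0$. The dots contain derivatives of the radius and of the four-dimensional scalars. The sigma model equation $D^\mu\cP_\mu=0$ reads $\nabla^\mu(\cG_\mu-\tau\cG_\mu)+[\cG^\mu,\tau\cG_\mu]=0$. Its $\fg_1$-component is $\nabla\cdot z+\omega^3\cdot\cI z+\dots=0$, and the two equations agree.

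\subsection{Coupling to gravity}

The matrices $\tg_i=\gamma^i$ and $\tg_D=-\hg$ generate a Clifford algebra $\Cl(d)$ which commutes with the $\gamma^{ab}$. The $\gamma^{ab}$ generate the $2\times2$ matrices. Hence any collection of spin-$1/2$ fields in $D$ dimensions, chiral or not, takes values in
\be
\Sigma=\CC^2\otimes V,
\ee
where $V$ is a module of the even algebra $\Cl^0(d)$. Conversely, every such $V$ defines a collection of spin-$1/2$ fields. Adding the image of $\Sigma$ under the odd Clifford elements gives a module $\Sigma\oplus\Sigma'=\CC^2\otimes(V\oplus V')$ of the full Clifford algebra. The Dirac operator maps $\Sigma$ to $\Sigma'$.

The totally antisymmetric part of the spin connection contributes $\frac14c(e_A\wedge de^A)$ to the Dirac operator. Its internal part is
\be
\tfrac14c(e^i\wedge de^i)=-\gamma^a\left(\tfrac14N_{a\,ij}\gamma^{ij}+\tfrac14\omega_a^i\,\hg\gamma^i\right).
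\ee
The remaining terms give the three-dimensional Dirac operator, up to an overall factor, once $\psi$ is rescaled by a power of the volume of the torus. Comparison with (\ref{dict}) shows that the gravitational part of $\cQ$ acts through
\be
\rho(E_{mn}-E_{nm})=\tfrac12\tg_m\tg_n\quad(m\neq n),\qquad\text{so that}\quad J=\hg\gamma^3 .\label{grav}
\ee
This is the pure gravity result of \cite{dBHP}. It shows that if spin-$1/2$ fields reduce to a representation of $\fk$, that representation is a Dirac multiplet.

\subsection{Pauli couplings}

Now let $(V,\rho)$ be any Dirac multiplet. Each generator $E_{mn}-E_{nm}$ is conjugate to $\pm\kappa$ and so has eigenvalues $\pm i/2$. Thus $V$ is a sum of spinor or half-spinor representations of $so(d)$. It is a $\Cl^0(d)$-module obeying (\ref{grav}), and it defines spin-$1/2$ fields $\psi\in\Sigma$ in $D$ dimensions. The compact part of $\fu$ commutes with $so(d)$, so its action on $\Sigma$ commutes with the Lorentz group.

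For $x\in\Lambda^p\RR^d\otimes U_p$, the map $x\mapsto\rho(k_x)$ is $so(d)$-covariant. A covariant map from $\Lambda^p$ to the operators between two irreducible spinor representations is a multiple of the antisymmetrized product of $p$ gamma matrices. Therefore
\be
\rho(k_x)=\tg_{m_1\dots m_p}\,T_p(u)\qquad\text{for}\quad x=v_{m_1}\wedge\dots\wedge v_{m_p}\otimes u .\label{T}
\ee
Here $T_p(u)$ maps $V$ to $V$ for even $p$ and to $V'$ for odd $p$, and commutes with $\Cl^0(d)$. Acting on $\Sigma$, it commutes with the whole Lorentz group. The equation
\be
\gamma^M\left(\nabla_M-\rho(\cQ^{\fu}_M)\right)\psi=\frac14\sum_{p=1}^{d-1}\frac1{(p+1)!}\,\gamma^{M_0\dots M_p}\,T_p\big(F^{(p)}_{M_0\dots M_p}\big)\psi\label{pauli}
\ee
is thus Lorentz covariant in $D$ dimensions. We claim that it reduces to $\gamma^\mu D_\mu\psi=0$.

By (\ref{dict}) and (\ref{T}), the electric components contribute $\frac14\gamma^a\rho(k_{\cG^F_a})\psi$ to the right-hand side. The form part of $\cQ$ is $\frac12k_{\cG^F}$, so this is half of what is needed. We must show that the magnetic components contribute the same amount. Both contributions are linear in $\cG^F$ and covariant under $SO(d-1)$. The components containing the index $3$ span all the others under this group, so it is enough to treat the configuration (\ref{self}).

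For $x=v_3\wedge v_L\otimes u$, write $\rho(k_x)=\gamma^3B(x)$ with $B(x)=\gamma^LT_p(u)$. By (\ref{I}), $(\ad\kappa)^2k_x=-k_x$. Hence $\rho(k_x)$ exchanges the two eigenspaces of $J$, and $\rho(k_{\cI x})=J\rho(k_x)$. Using (\ref{grav}), we find
\be
B(\cI x)=\gamma^3\hg\gamma^3\gamma^3B(x)=-\hg\gamma^3B(x).
\ee
Up to the common factor $\frac14$, the electric term of (\ref{self}) gives $\gamma^a\gamma^3B(z_a)$. The magnetic term gives
\be
-\gamma^a\hg\,B(\cI z_a)=\gamma^a\gamma^3B(z_a),
\ee
which is the same. This proves the claim.

We have obtained the following result. \emph{For every real form and every oxidation of the bosonic theory, a representation of $\fk$ lifts to spin-$1/2$ fields if and only if it is a Dirac multiplet. The lift is (\ref{pauli}).} The condition does not depend on $D$ or on the branch of oxidation, and chiral theories are included.

\section{Classification of the Dirac multiplets}\label{class}

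\subsection{Level-one modules}

Consider the auxiliary affine algebra $\hat\fg$ with modes $Z_n$ ($Z\in\fk_\CC$, $n\in\ZZ$) and $X_r$ ($X\in\fp_\CC$, $r\in\ZZ+\frac12$), and brackets
\be
[A_m,B_n]=[A,B]_{m+n}+m\,\delta_{m+n,0}\,(A,B)\,\mathbf{c}.\label{aff}
\ee
We use the following facts from \cite{Kac}.
\begin{itemize}
\item With its grading derivation, $\hat\fg$ is an affine Kac-Moody algebra with canonical central element $\mathbf{c}$. It is of type $X^{(1)}$ if $\tau$ is inner and $X^{(2)}$ otherwise. Its simple roots are those of $\fk_\CC$, together with one root for each highest weight $\beta$ of $\fp_\CC$ (Theorem 8.5 and Proposition 8.6). For the weight of $E$, the extra Chevalley generators are $F_{1/2}$ and $E_{-1/2}$. The extra coroots are $\frac12\mathbf{c}-H_\beta$.
\item An irreducible highest weight module is integrable if and only if its highest weight $\Lambda$ is dominant integral. It is then the quotient of the Verma module by the submodule generated by the vectors $f_j^{\Lambda(h_j)+1}v_\Lambda$ (Lemma 10.1 and Corollary 10.4).
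\item An integrable highest weight module is unitary (Theorem 11.7). In our notation $X_r^\dagger=X_{-r}$ for $X\in\fp$, and $Z_n^\dagger=-Z_{-n}$ for $Z\in\fk$.
\end{itemize}

Let $V$ be an irreducible Dirac multiplet with highest weight $\lambda$. Since $H_\beta$ is conjugate to $\pm H$, we have $\frac12-\lambda(H_\beta)\in\{0,1\}$. Thus $\lambda$, together with $\mathbf{c}=1$, is a dominant integral weight of $\hat\fg$. The corresponding module has $V$ as its subspace of grade zero.

Conversely, let $V$ be the grade zero subspace of an integrable irreducible highest weight module with $\mathbf{c}=1$. It is annihilated by $F_{1/2}$ and $E_{1/2}$. It therefore consists of highest weight vectors for the two $sl(2)$ subalgebras with coroots $\frac12-H$ and $\frac12+H$. Both coroots take non-negative integer values on $V$, which forces $H=\pm\frac12$.

Hence \emph{the irreducible Dirac multiplets are in one-to-one correspondence with the level-one modules of $\hat\fg$, that is, with the nodes of its diagram of dual Coxeter label $1$.} Every Dirac multiplet is a direct sum of these. When $\tau$ is inner, their number depends only on $\fg_\CC$.

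\subsection{The first excited level}

Let $W$ be the subspace of grade $\frac12$. For $X\in\fp$ define $\Gamma(X)=\sqrt2\,X_{-1/2}:V\to W$. The map $\Gamma$ is $\fk$-covariant, and the spaces $\Gamma(X)V$ span $W$. Since $X_{1/2}V=0$, unitarity and (\ref{aff}) give
\be
\Gamma(X)^\dagger\Gamma(Y)=(X,Y)+2\rho([X,Y]),\qquad X,Y\in\fp .\label{key}
\ee
The null vectors of grade $\frac12$ are generated by the $f_j v_\Lambda$ attached to the $\beta$ with $\lambda(H_\beta)=\frac12$. So $W$ is obtained from $\fp_\CC\otimes V$ by removing, for each such $\beta$, the component of highest weight $\lambda+\beta$.

We shall need the helicities in $W$. From (\ref{key}), $\Gamma(h)^\dagger\Gamma(h)=\Gamma(s)^\dagger\Gamma(s)=2$ and $\Gamma(h)^\dagger\Gamma(s)=2J$. It follows that $\Gamma(s)-\Gamma(h)J$ has zero norm. Writing $\rho_W$ for the action on $W$, we get
\be
\Gamma(s)=\Gamma(h)J,\qquad \rho_W(\kappa)\Gamma(h)=-2\Gamma(s)+\tfrac12\Gamma(h)J=-\tfrac32\Gamma(h)J .\label{three}
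\ee
Thus $\Gamma(h)V$ is a copy of $V$ with helicities $\pm\frac32$.

A vector of $W$ with $H\geq\frac32$ has a negative eigenvalue of the coroot $\frac12-H$. By integrability it lies in $E_{-1/2}V$, which is contained in $\Gamma(h)V$. The same holds for $H\leq-\frac32$, with $F$ in place of $E$. All helicities in $W$ are half-odd, so we have an orthogonal decomposition
\be
W=\Gamma(h)V\oplus W_0,\qquad\rho_W(\kappa)^2=-\tfrac14\ \text{ on }W_0 .\label{W0}
\ee

For later use we introduce real spaces $V_\RR$ and $W_\RR$. If $V$ is of real type, $V_\RR$ is its real form and $W_\RR$ is the real span of the $\Gamma(X)V_\RR$. Otherwise they are $V$ and $W$ regarded as real spaces. We set
\be
\mathcal{N}=\dim V_\RR,\qquad n_F=\dim W_\RR=\mathcal{N}\,\frac{\dim W}{\dim V},\qquad n_B=\dim\fp .
\ee

\subsection{Classical groups}

In the defining representation of $\fk$, the element $H$ is as follows. For $sl(n,\RR)$ it generates a plane rotation, and for $so(p,q)$ it is the sum of such a generator in each factor. For $su(p,q)$ it is the difference of two diagonal matrix units, one in each block. For $sp(2n,\RR)$ it is one diagonal unit of $u(n)$, and for $so^*(2n)$ the sum of two. The condition $H=\pm\frac12$ gives table \ref{t1}.

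\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
$\fg$&$V$&$\dim W$&$n_B$\\
\hline
$sl(n,\RR)$, $n\geq3$&(half-)spinor of $so(n)$&$(n-1)\dim V$&$\frac12(n-1)(n+2)$\\
$so(p,q)$&(half-)spinor of $so(p)$&$q\dim V$&$pq$\\
$su(p,q)$&$\Lambda^k\CC^p\otimes\det^{-1/2}$, $0\leq k\leq p$&$q\left[\binom p{k+1}+\binom p{k-1}\right]$&$2pq$\\
$sp(2n,\RR)$&$\Lambda^k\CC^n\otimes\det^{-1/2}$, $0\leq k\leq n$&$w_k+w_{n-k}$&$n(n+1)$\\
$so^*(2n)$, $n\geq3$&$\det^{-1/4}$ and its dual&$\binom n2$&$n(n-1)$\\
&$\CC^n\otimes\det^{-1/4}$ and its dual&$\binom n3+n$&\\
\hline
\end{tabular}
\caption{The classical groups, with $w_k=(k+1)\binom{n+1}{k+2}$. For $so(p,q)$ we take $p,q\geq2$ and $p+q\geq5$. The entries with $p$ and $q$ exchanged are to be added; for $su(p,q)$ this repeats the two one-dimensional multiplets.}\label{t1}
\end{table}

For $C_n=sp(2n,\RR)$, the multiplet $\det^{-1/2}$ is a single Weyl spinor in four dimensions. This is evidently the minimum.

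\subsection{Exceptional groups}

The diagrams $G_2^{(1)}$, $F_4^{(1)}$, $E_6^{(1)}$, $E_6^{(2)}$, $E_7^{(1)}$ and $E_8^{(1)}$ have respectively $2$, $2$, $3$, $1$, $2$ and $1$ nodes of dual label $1$. Evaluating the coroot $H$ on the representations in table \ref{t2} gives $\pm\frac12$ in each case, so the list is complete.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|l|l|r|r|r|}
\hline
$G$&$\fk$&$\fp_\CC$&$V$&$W$&$\mathcal N$&$n_F$&$n_B$\\
\hline
$G_{2(2)}$&$su(2)\oplus su(2)$&$(4,2)$&$(1,2)$&$(4,1)$&4&8&8\\
&&&$(2,1)$&$(3,2)$&4&12&\\
$F_{4(4)}$&$usp(6)\oplus su(2)$&$(14',2)$&$(1,2)$&$(14',1)$&4&28&28\\
&&&$(6,1)$&$(14,2)$&12&56&\\
$E_{6(6)}$&$usp(8)$&$42$&$8$&$48$&16&96&42\\
$E_{6(2)}$&$su(6)\oplus su(2)$&$(20,2)$&$(1,2)$&$(20,1)$&4&40&40\\
&&&$(6,1)^\bullet$&$(\overline{15},2)$&12&60&\\
$E_{6(-14)}$&$so(10)\oplus u(1)$&$16+\overline{16}$&$1^\bullet$&$16$&2&32&32\\
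&&&$10$&$16+\overline{16}$&10&32&\\
$E_{7(7)}$&$su(8)$&$70$&$8^\bullet$&$\overline{56}$&16&112&70\\
$E_{7(-5)}$&$so(12)\oplus su(2)$&$(32,2)$&$(1,2)$&$(32,1)$&4&64&64\\
&&&$(12,1)$&$(32',2)$&12&64&\\
$E_{7(-25)}$&$e_6\oplus u(1)$&$27+\overline{27}$&$1^\bullet$&$27$&2&54&54\\
$E_{8(8)}$&$so(16)$&$128$&$16$&$128'$&16&128&128\\
$E_{8(-24)}$&$e_7\oplus su(2)$&$(56,2)$&$(1,2)$&$(56,1)$&4&112&112\\
\hline
\end{tabular}
\caption{The exceptional groups. A bullet means that the complex conjugate is a second multiplet. The singlets carry the $u(1)$ charge for which $H=\pm\frac12$, and the $10$ is neutral.}\label{t2}
\end{table}

The two multiplets of $G_2$ account for the two Pauli couplings found in \cite{dBHP}. For $F_4$ in six dimensions, $(1,2)$ is one Weyl spinor and $(6,1)$ is three.

\section{Spin $3/2$ and supersymmetry}\label{susy}

\subsection{Local fermionic symmetry}

In three dimensions, take a vector-spinor $\psi_\mu$ with values in $V$ and a spinor $\chi$ with values in $W$. Consider the equations
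\be
\gamma^{\mu\nu\rho}D_\nu\psi_\rho=\tfrac14\gamma^\nu\gamma^\mu\,\Gamma(\cP_\nu)^\dagger\chi,\qquad
\gamma^\mu D_\mu\chi=\gamma^\mu\gamma^\nu\,\Gamma(\cP_\nu)\psi_\mu,\label{RS}
\ee
and the transformations
\be
\delta\psi_\mu=D_\mu\epsilon,\qquad\delta\chi=\gamma^\mu\Gamma(\cP_\mu)\epsilon .\label{gauge}
\ee
They have the form familiar from three-dimensional supergravity \cite{MS,dWTN}, but we make no assumption of supersymmetry.

By (\ref{MC}), the two sides of the second equation have variations that differ by $\Gamma(D^\mu\cP_\mu)\epsilon$. For the first equation, (\ref{MC}) and (\ref{key}) give
\begin{align}
\gamma^{\mu\nu\rho}D_\nu D_\rho\epsilon&=\tfrac12G^{\mu\nu}\gamma_\nu\epsilon-\tfrac12\gamma^{\mu\nu\rho}\rho([\cP_\nu,\cP_\rho])\epsilon,\\
\tfrac14\gamma^\nu\gamma^\mu\gamma^\rho\,\Gamma(\cP_\nu)^\dagger\Gamma(\cP_\rho)\epsilon&=\tfrac12T^{\mu\nu}\gamma_\nu\epsilon-\tfrac12\gamma^{\mu\nu\rho}\rho([\cP_\nu,\cP_\rho])\epsilon .
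\end{align}
Here $G_{\mu\nu}$ is the Einstein tensor and $T_{\mu\nu}=(\cP_\mu,\cP_\nu)-\frac12g_{\mu\nu}(\cP_\rho,\cP^\rho)$. The curvature of the $K(G)$-connection cancels in the difference, which is $\frac12(G^{\mu\nu}-T^{\mu\nu})\gamma_\nu\epsilon$.

Thus, \emph{for every $G$ and every Dirac multiplet, (\ref{RS}) is invariant under (\ref{gauge}) if and only if the bosonic field equations hold.} The value $\mathbf{c}=1$ is what produces the correct coefficient of $T_{\mu\nu}$.

\subsection{Counting bosons and fermions}

The system has $n_B$ propagating bosons and $n_F$ propagating fermions. Let $\epsilon_I$ be an orthonormal basis of $V_\RR$, and define $\Gamma_I:\fp\to W_\RR$ by $\Gamma_IX=\Gamma(X)\epsilon_I$. The matrix $\rho([X,Y])$ is antisymmetric, so (\ref{key}) implies
\be
\Gamma_I^T\Gamma_J+\Gamma_J^T\Gamma_I=2\delta_{IJ}.
\ee
Each $\Gamma_I$ is an isometry, and therefore
\be
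n_F\geq n_B .
\ee
When equality holds the $\Gamma_I$ are invertible. Then $\fp\oplus W_\RR$ is a Clifford module, that is, a sum of $\mathcal N$-extended supermultiplets. From table \ref{t2} and appendix \ref{count}, \emph{equality holds in the following cases and in no others}:
\be
\begin{array}{ll}
\mathcal N=2:&\text{all Hermitian }G,\text{ with }\dim V=1;\\
\mathcal N=4:&SU(2,q),\ SO(4,q),\ G_{2(2)},\ F_{4(4)},\ E_{6(2)},\ E_{7(-5)},\ E_{8(-24)},\\
&\text{with }V\text{ the doublet of an }su(2)\text{ under which }\fp_\CC\text{ consists of doublets};\\
\mathcal N=6,\,8:&SU(4,q),\ SO(8,q);\\
\mathcal N=10,\,12,\,16:&E_{6(-14)},\ E_{7(-5)},\ E_{8(8)}.
\end{array}\label{list}
\ee
Each entry occurs in the classification of de Wit, Tollst\'en and Nicolai \cite{dWTN}, who construct the full nonlinear theories. Their $\mathcal N=5$ and $\mathcal N=9$ models are absent because the targets do not oxidize. In every case outside (\ref{list}) there are too many fermions for a supersymmetric completion with these fields.

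\section{$G^{++}$ Symmetry}\label{over}

\subsection{Generators and relations}

Choose the positive roots of $\fg_\CC$ so that $e$ belongs to the highest root $\theta$. The affine extension of $\fg$ has the generators $e_0=f\,t$ and $f_0=e\,t^{-1}$. The overextension $\fg^{++}$ has one more node $\alpha_{-1}$, linked to $\alpha_0$ only, by a single line. We use the real form of \cite{HJ}, in which $\tau$ is extended by $\tau e_j=-f_j$ for $j=0,-1$.

Let $\fk^{++}$ be the fixed subalgebra of $\tau$, and let $\kappa_j=e_j-f_j$. The affine part of $\fk^{++}$ is
\be
\fk^+=\{A(t)\in\fg[t,t^{-1}]\ :\ \tau A(t^{-1})=A(t)\},
\ee
with no central term. In appendix \ref{pres} we prove that $\fk^{++}$ is generated by $\fk^+$ and $\kappa_{-1}$, subject only to
\be
[\fk,\kappa_{-1}]=0,\qquad[\kappa_0,[\kappa_0,\kappa_{-1}]]=-\kappa_{-1},\qquad[\kappa_{-1},[\kappa_{-1},\kappa_0]]=-\kappa_0 .\label{rel}
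\ee
Checking (\ref{rel}) therefore establishes a representation at all levels. For two operators of square $-\frac14$, the last two relations are equivalent to anticommutation.

\subsection{Spin $1/2$}

The elements $\kappa_0$ and $\kappa_{-1}$ generate the spatial rotations of the four-dimensional theory. We say that a finite-dimensional representation of $\fk^{++}$ has spin $1/2$ if $\kappa$, $\kappa_0$ and $\kappa_{-1}$ all have square $-\frac14$ in it.

Given a Dirac multiplet $V$, act on $V\otimes\CC^2$ by
\be
A\mapsto\begin{pmatrix}\rho(A(1))&0\\0&\rho(A(-1))\end{pmatrix},\qquad\kappa_{-1}\mapsto\tfrac i2\sigma_2 .\label{half}
\ee
Then $\kappa_0\mapsto-\frac12J\sigma_3$, which anticommutes with the image of $\kappa_{-1}$. The relations (\ref{rel}) hold, and we have a spin-$1/2$ representation.

There are no others. In a spin-$1/2$ representation, the eigenvalues of $\kappa$ differ by $0$ or $\pm i$. Any element of $\fk^+_\CC$ with eigenvalue $\pm2i$ under $\ad\kappa$ must therefore act as zero. This applies to $E$ and $F$ multiplied by any element of $(t-t^{-1})\,\CC[t+t^{-1}]$. By section \ref{hel}, the ideal they generate contains
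\be
\fp_\CC\otimes(t-t^{-1})\,\CC[t+t^{-1}]\ \oplus\ \fk_\CC\otimes(t-t^{-1})^2\,\CC[t+t^{-1}].
\ee
These are all the loops that vanish at $t=\pm1$. So $A$ acts as $\rho_+(A(1))+\rho_-(A(-1))$, where $\rho_\pm$ are commuting representations of $\fk$.

Put $a=\rho_+(\kappa)$ and $b=\rho_-(\kappa)$. Then $\kappa$ acts as $a+b$ and $\kappa_0$ as $b-a$. Both have square $-\frac14$, so $ab=0$, and $a$, $b$ are diagonalizable with imaginary eigenvalues. As in section \ref{hel}, the representation of $\fk\oplus\fk$ is completely reducible. On each irreducible piece $a=0$ or $b=0$, and then $\rho_+$ or $\rho_-$ vanishes because $\kappa$ generates $\fk$ as an ideal.

The two kinds of pieces are the eigenspaces of $4(a+b)(b-a)=\pm1$. The generator $\kappa_{-1}$ anticommutes with this operator and commutes with $\fk$, so it identifies the two eigenspaces as $\fk$-modules. This is the form (\ref{half}). Hence \emph{the map $V\mapsto V\otimes\CC^2$ is a bijection between Dirac multiplets and spin-$1/2$ representations of $\fk^{++}$, up to equivalence, and it preserves irreducibility.}

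The space $V\otimes\CC^2$ is the spinor space $\Sigma$ of section \ref{red}. With the basis $\sigma_3=-\gamma^{01}$, $i\sigma_2=\gamma^{12}$, we find
\be
\kappa_{-1}\mapsto\tfrac12\gamma^{12},\qquad\kappa_0\mapsto\tfrac12\gamma^{23},\qquad\kappa\mapsto\tfrac12\gamma^{0123}.
\ee
Thus $\fk^{++}$ contains all spatial rotations of the $D$-dimensional theory. Applying them to (\ref{T}) and to $\kappa$ gives the matrices $\gamma^{m_1\dots m_p}T_p$ and $\gamma^0\gamma^{m_1m_2m_3}$ with arbitrary spatial indices. These multiply the electric fields and the spatial spin connection in the time evolution defined by (\ref{pauli}), as was observed for $E_{10}$ in \cite{dBHP}.

\subsection{Spin $3/2$}\label{s32}

Let $V$ be an irreducible Dirac multiplet. Let $\fa$ be the Lorentzian space with basis $\theta,\delta,\delta'$, whose only non-zero products are $(\theta|\theta)=2$ and $(\delta|\delta')=1$. The vectors
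\be
\alpha_0=\delta-\theta,\qquad\alpha_{-1}=-\delta-\delta'
\ee
have squared length $2$ and product $-1$. We identify $\theta\otimes v$ with $\Gamma(h)v$ and use (\ref{W0}) to write the same space in two ways:
\be
\Psi=\big(\delta'\otimes V\ \oplus\ W\ \oplus\ \delta\otimes V\big)\otimes\CC^2=\big(\fa\otimes V\ \oplus\ W_0\big)\otimes\CC^2 .\label{Psi}
\ee
The first form is adapted to $\fk^+$ and the second to the relations (\ref{rel}).

For $A\in\fk^+$ and $\varepsilon=\pm1$, expand $A(\varepsilon e^u)=A_0+uA_1+u^2A_2+\dots$. Then $A_0,A_2\in\fk$ and $A_1\in\fp$. On the subspace $\sigma_3=\varepsilon$ of the first form of $\Psi$, define
\be
\pi(A)=\begin{pmatrix}\rho(A_0)&0&0\\-\Gamma(A_1)&\rho_W(A_0)&0\\-4\rho(A_2)&\Gamma(A_1)^\dagger&\rho(A_0)\end{pmatrix}.\label{pi}
\ee
This is a representation of $\fk^+$. The entries next to the diagonal commute correctly because $\Gamma$ is covariant. The lower left entry of $[\pi(A),\pi(B)]$ is
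\be
-4\rho\big([A_0,B_2]+[A_2,B_0]\big)-\Gamma(A_1)^\dagger\Gamma(B_1)+\Gamma(B_1)^\dagger\Gamma(A_1),
\ee
and by (\ref{key}) this equals $-4\rho([A,B]_2)$.

For $\alpha\in\fa$ of squared length $2$, let $X(\alpha)=\frac12-\alpha\alpha^T$, where $\alpha\alpha^Tx=(\alpha|x)\alpha$. By (\ref{three}), $\pi(\kappa)=X(\theta)J$ on $\fa\otimes V\otimes\CC^2$. The expansion of $\kappa_0$ is $\varepsilon(-\kappa+us-\frac12u^2\kappa+\dots)$. Using $\Gamma(s)=\Gamma(h)J$ and $\Gamma(s)^\dagger\Gamma(h)=-2J$, we obtain on this subspace
\be
\pi(\kappa_0)=\sigma_3J\left(-X(\theta)-\theta\delta^T-\delta\theta^T+\delta\delta^T\right)=-X(\alpha_0)\,J\sigma_3 .
\ee
Since $\Gamma(s)^\dagger W_0=0$, the operator $\pi(\kappa_0)$ also preserves $W_0\otimes\CC^2$, where it equals $-\rho_W(\kappa)\sigma_3$. We now define
\be
\pi(\kappa_{-1})=X(\alpha_{-1})\,i\sigma_2\quad\text{on }\fa\otimes V\otimes\CC^2,\qquad\pi(\kappa_{-1})=\tfrac i2\sigma_2\quad\text{on }W_0\otimes\CC^2 .\label{pim}
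\ee

Let us check (\ref{rel}). Because $\alpha_{-1}$ is orthogonal to $\theta$, the operator (\ref{pim}) equals $\frac i2\sigma_2$ on all of $W\otimes\CC^2$. On the rest of $\Psi$ it does not act on the factor $V$. It therefore commutes with $\pi(\fk)$.

On $W_0\otimes\CC^2$, the operators $\pi(\kappa_0)$ and $\pi(\kappa_{-1})$ anticommute and have square $-\frac14$, by (\ref{W0}). On $\fa\otimes V\otimes\CC^2$ they have the form $X(\alpha)J_1$ and $X(\beta)J_2$. Here $(\alpha|\beta)=-1$, and $J_1$, $J_2$ anticommute and have square $-1$. Direct multiplication gives $\{X(\alpha),X(\beta)\}=X(\alpha+\beta)$ and $\{X(\alpha),X(\alpha+\beta)\}=X(\beta)$. Hence
\be
\big[X(\alpha)J_1,[X(\alpha)J_1,X(\beta)J_2]\big]=\big[X(\alpha)J_1,X(\alpha+\beta)J_1J_2\big]=-X(\beta)J_2,
\ee
and likewise with the two operators exchanged. So $\pi$ is a representation of $\fk^{++}$.

It is irreducible. We have $X(\alpha)^2=\frac14+\alpha\alpha^T$. The squares of $\pi(\kappa)$, $\pi(\kappa_0)$ and $\pi(\kappa_{-1})$ thus provide the operators $\alpha\alpha^T$ for $\alpha=\theta,\alpha_0,\alpha_{-1}$, extended by zero on $W_0\otimes\CC^2$. These three vectors form a basis of $\fa$ with a connected diagram, so the operators generate $\mathrm{End}(\fa)$. A submodule therefore has the form $(\fa\otimes U)\oplus U_0$, with $U\subset V\otimes\CC^2$ and $U_0\subset W_0\otimes\CC^2$.

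The action of $\fk^+$ on $\delta\otimes U$, together with (\ref{pim}), shows that $U$ is invariant under the irreducible representation (\ref{half}). If $U=V\otimes\CC^2$, the loops $Y(t-t^{-1})$ with $Y\in\fp$ map $\delta'\otimes U$ onto a spanning set of $W\otimes\CC^2$, and the submodule is $\Psi$. If $U=0$, the same loops give $\Gamma(Y)^\dagger U_0=0$ for all $Y$, so $U_0=0$.

To summarize, \emph{for every real form and every irreducible Dirac multiplet $V$, formulas (\ref{pi}) and (\ref{pim}) define an irreducible representation of $\fk^{++}$ of dimension $2\dim W+4\dim V$.} Under the rotations generated by $\kappa_0$ and $\kappa_{-1}$, the first summand in the second form of (\ref{Psi}) has the content of $\mathcal N$ spatial vector-spinors, and the second consists of spinors.

In the cases (\ref{list}), these are the fermions of the four-dimensional supergravity. For $E_{8(8)}$ the real dimension is $2(128+32)=320$, that of the known gravitino representation \cite{DKN,dBHP2}. For $E_{8(-24)}$ it is $240=24+216$, corresponding to the two gravitini and $54$ gaugini of the octonionic magic supergravity. For $SO(8,q)$ it is $48+16(q-1)$, corresponding to half-maximal supergravity with $q-2$ vector multiplets.

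\section{Conclusions}

We have classified the Dirac fields compatible with a hidden symmetry, for all simple real forms that oxidize. They are labelled by the level-one modules of $\hat\fg$. The ground states of a module give the Pauli couplings in every dimension and a spin-$1/2$ representation of $K(G^{++})$. The first excited level gives a gauge invariant spin-$3/2$ system in three dimensions and a spin-$3/2$ representation of $K(G^{++})$. Supersymmetry corresponds to the cases where the matrices $\Gamma_I$ are square.

Our statements about $K(G^{++})$ are algebraic, and as such hold at all levels. We have not extended the dynamical correspondence of \cite{DHN} to the spatial gradients of the fermions. Nor have we compared (\ref{pi}) and (\ref{pim}) with the gravitino equation in more than three dimensions. That comparison, together with the oxidation of (\ref{RS}), is the natural next step, and would be needed to study the BKL limit with these fields.

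\appendix

\section{Presentation of $K(G^{++})$}\label{pres}

We adapt the filtration argument used for split forms in \cite{Berman,HKL}. Presentations of Serre type for general Satake diagrams are discussed in \cite{RV}. Here we keep $\fk^+$ as a whole, which makes the relations independent of the real form. We may work over $\CC$.

Grade $\fg^{++}$ by giving degree $0$ to $\fg$ and degree $1$ to $e_0$ and $e_{-1}$. The part $\fn$ of positive degree is generated by $\fg\,t$ and $e_{-1}$. We have $\fk^{++}=\fk\oplus\{k_x:x\in\fn\}$. Filtering by the degree of $x$ gives the graded algebra $\mathrm{gr}\,\fk^{++}=\fk\ltimes\fn$.

Let $L$ be the Lie algebra generated by $\fk^+$ and an element $y$ obeying (\ref{rel}) in place of $\kappa_{-1}$. Filter $L$ in the same way, with $y$ of degree $1$. The natural map $L\to\fk^{++}$ induces a surjection $\mathrm{gr}\,L\to\fk\ltimes\fn$, bijective in degree zero. It remains to bound the dimensions of $\mathrm{gr}\,L$ in positive degree.

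The positive part of $\mathrm{gr}\,L$ is a quotient of the free product $\mathcal F$ of $t\fg[t]$ and $\CC y$. The algebra $\fg$ acts on $\mathcal F$ by derivations, trivially on $y$. The kernel of the quotient map is a $\fk$-stable ideal. It contains the leading terms of the last two relations in (\ref{rel}),
\be
r_1=[ft,[ft,y]],\qquad r_2=[y,[y,ft]].
\ee
The subalgebra $\mathfrak q=\fg_0\oplus\fg_{-1}\oplus\fg_{-2}$ preserves the line through $f$, hence the lines through $r_1$ and $r_2$. Also $\fg=\fk+\mathfrak q$. By the Poincar\'e-Birkhoff-Witt theorem, $U(\fg)r_j=U(\fk)r_j$. The kernel thus contains the $\fg$-stable ideal $\mathcal R$ generated by $r_1$ and $r_2$.

Let $\fn_+$ be the subalgebra of $\fg$ generated by its positive Chevalley generators $e_i$. The algebra $\fn_+\ltimes(\mathcal F/\mathcal R)$ is generated by the $e_i$, $ft$ and $y$, and these satisfy all the Serre relations of $\fg^{++}$. By the Gabber-Kac theorem (\cite{Kac}, Theorem 9.11), the Serre relations are defining relations for the positive part $\fn_+\ltimes\fn$ of $\fg^{++}$. So in each degree $\dim(\mathcal F/\mathcal R)\leq\dim\fn$. The surjection $\mathrm{gr}\,L\to\mathrm{gr}\,\fk^{++}$ is therefore bijective, and $L\simeq\fk^{++}$.

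\section{The equality $n_F=n_B$ for the classical groups}\label{count}

The real dimension $s_n$ of an irreducible real spinor of $so(n)$, $n\geq2$, satisfies $s_n\geq n$, with equality only for $n=2,4,8$. We go through table \ref{t1}.

For $sl(n,\RR)$ with $n\geq3$, we have $n_F=(n-1)s_n\geq(n-1)n>n_B$.

For $so(p,q)$, we have $n_F=q\,s_p$, which equals $pq$ only for $p=2,4,8$.

For $su(p,q)$, the multiplet is real only when $k=p/2$ and $p$ is a multiple of $4$. Equality then reads $\binom p{p/2+1}=p$, which gives $p=4$. Otherwise it reads $\binom p{k+1}+\binom p{k-1}=p$. This holds for $k=0$, for $k=p$ and for $(p,k)=(2,1)$. It fails for $p\geq3$ and $0<k<p$, since one binomial is at least $p$ and the other at least $1$.

For $sp(2n,\RR)$, equality holds for $k=0$ and $k=n$. By duality we may otherwise assume $1\leq k\leq n/2$, and then $n_F\geq2w_k$. If $k\leq n-3$, we have $w_k\geq2\binom{n+1}2$, so $n_F>n_B$. The remaining pairs $(n,k)=(2,1),(3,1),(4,2)$ have $n_F=8,22,30$ and $n_B=6,12,20$.

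For $so^*(2n)$, equality holds for the one-dimensional multiplets. For the others it would require $\binom n3+n=\binom n2$, that is $n^2-6n+11=0$, which has no real solution.

\begin{thebibliography}{99}
\bibitem{CJLP} E.~Cremmer, B.~Julia, H.~L\"u and C.~N.~Pope, ``Higher-dimensional origin of $D=3$ coset symmetries,'' hep-th/9909099.
\bibitem{BMG} P.~Breitenlohner, D.~Maison and G.~W.~Gibbons, ``4-dimensional black holes from Kaluza-Klein theories,'' Commun.\ Math.\ Phys.\ {\bf 120} (1988) 295.
\bibitem{Keur} A.~Keurentjes, ``The group theory of oxidation II: Cosets of non-split groups,'' hep-th/0212024.
\bibitem{DHN} T.~Damour, M.~Henneaux and H.~Nicolai, ``$E_{10}$ and a `small tension expansion' of M theory,'' hep-th/0207267.
\bibitem{HJ} M.~Henneaux and B.~Julia, ``Hyperbolic billiards of pure $D=4$ supergravities,'' hep-th/0304233.
\bibitem{dBHP} S.~de Buyl, M.~Henneaux and L.~Paulot, ``Hidden symmetries and Dirac fermions,'' hep-th/0506009.
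\bibitem{KeurTop} A.~Keurentjes, ``The topology of U-duality (sub)groups,'' hep-th/0309106.
\bibitem{DKN} T.~Damour, A.~Kleinschmidt and H.~Nicolai, ``Hidden symmetries and the fermionic sector of eleven-dimensional supergravity,'' hep-th/0512163; ``$K(E_{10})$, supergravity and fermions,'' hep-th/0606105.
\bibitem{dBHP2} S.~de Buyl, M.~Henneaux and L.~Paulot, ``Extended $E_8$ invariance of 11-dimensional supergravity,'' hep-th/0512292.
\bibitem{HKL} G.~Hainke, R.~K\"ohl and P.~Levy, ``Generalized spin representations,'' arXiv:1110.5576.
\bibitem{DH} T.~Damour and C.~Hillmann, ``Fermionic Kac-Moody billiards and supergravity,'' arXiv:0906.3116.
\bibitem{KN} A.~Kleinschmidt and H.~Nicolai, ``On higher spin realizations of $K(E_{10})$,'' arXiv:1307.0413.
\bibitem{LK} R.~Lautenbacher and R.~K\"ohl, ``Higher spin representations of maximal compact subalgebras of simply-laced Kac-Moody-algebras,'' arXiv:2409.07247.
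\bibitem{KNV} A.~Kleinschmidt, H.~Nicolai and A.~Vigan\`o, ``On spinorial representations of involutory subalgebras of Kac-Moody algebras,'' arXiv:1811.11659.
\bibitem{DS} T.~Damour and P.~Spindel, ``Hidden Kac-Moody structures in the fermionic sector of five-dimensional supergravity,'' arXiv:2202.03794.
\bibitem{DLM} C.~Dong, H.~Li and G.~Mason, ``Twisted representations of vertex operator algebras,'' Math.\ Ann.\ {\bf 310} (1998) 571.
\bibitem{NS} H.~Nicolai and H.~Samtleben, ``On $K(E_9)$,'' hep-th/0407055.
\bibitem{KKLN} A.~Kleinschmidt, R.~K\"ohl, R.~Lautenbacher and H.~Nicolai, ``Representations of involutory subalgebras of affine Kac-Moody algebras,'' arXiv:2102.00870.
\bibitem{LPW} H.~L\"u, C.~N.~Pope and Z.-L.~Wang, ``Pseudo-supergravity extension of the bosonic string,'' arXiv:1106.5794.
\bibitem{OS} H.~Oda and N.~Shimeno, ``Spherical functions for small $K$-types,'' arXiv:1710.02975.
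\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd edition, Cambridge University Press (1990).
\bibitem{MS} N.~Marcus and J.~H.~Schwarz, ``Three-dimensional supergravity theories,'' Nucl.\ Phys.\ B {\bf 228} (1983) 145.
\bibitem{dWTN} B.~de Wit, A.~K.~Tollst\'en and H.~Nicolai, ``Locally supersymmetric $D=3$ non-linear sigma models,'' hep-th/9208074.
\bibitem{Berman} S.~Berman, ``On generators and relations for certain involutory subalgebras of Kac-Moody Lie algebras,'' Comm.\ Algebra {\bf 17} (1989) 3165.
\bibitem{RV} V.~Regelskis and B.~Vlaar, ``Pseudo-symmetric pairs for Kac-Moody algebras,'' arXiv:2108.00260.
\end{thebibliography}

\end{document}
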